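# Quantum networks self-test all entangled states with size-independent robustness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every pure entangled state can be self-tested from exact correlations. Guarantees that survive noise in large systems have been limited to special families and to generic qubit states. We give a network-assisted self-test for every pure state of any number of parties and any finite local dimensions. The extracted state has infidelity at most twelve times the distance of one Bell expression from its quantum maximum, and the range of that expression is a universal constant. Certifying infidelity η therefore takes O(η⁻²) rounds, whatever the size of the state. The protocol uses two auxiliary parties, two Bell pairs per qubit, and Clifford measurements that do not depend on the target. One auxiliary party and one Bell pair per qubit give the same scaling of the number of rounds. With independent sources, the same bounds hold for extracting either the target or its complex conjugate. Finally, we exhibit an N-qubit state for which every standard Bell self-test needs exponentially many rounds.

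---

Self-testing identifies a quantum state from the statistics of uncharacterised devices [1]. An experiment only estimates these statistics, and its devices are never perfect. The use of a self-test on a large system thus depends on how its error bound grows with the number of parties and with their dimensions.

The exact problem is now settled. After the bipartite case [2], Šupić, Bowles, Renou, Acín and Hoban showed that a network with auxiliary Bell pairs self-tests every pure multipartite state [3]. Their protocol teleports the state to auxiliary parties who perform tomography, and they left its robustness open. Another universal network scheme was given in [4]. The auxiliary parties were later removed, for qubits by Balanzó-Juandó *et al.* [5] and in all finite dimensions by Han and Bu [6].

Less is known about scaling. Size-independent robustness has been proved for special targets, such as many Bell pairs [7] and GHZ states [8]. The closest result to ours is due to Liu, Huber, Du, Zhang and Ma [9]. They self-test *almost all* N-qubit states in a network with a number of rounds *polynomial* in N. Their protocol, like the device-independent shadows of [10], applies single-qubit Pauli measurements to the target. Even trusted non-adaptive single-qubit measurements cannot certify every state efficiently [11].

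Here we treat *all* pure states, with bounds that are *independent* of the state, the number of parties and the dimensions. We also show that no such result is possible in a standard Bell test. Networks are thus unnecessary for exact self-testing, but they give an exponential advantage in robust self-testing.

*Robust self-testing*— The target $|\psi\rangle\in\bigotimes_{j=1}^N\mathbb C^{d_j}$, with $N,d_j\ge2$, belongs to the main parties $A_1,\dots,A_N$. All devices are untrusted, including the auxiliary ones. Correlations cannot distinguish an experiment from its complex conjugate, so we use a flagged version of extractability [12].

**Definition 1 (Extractability).** Let $\rho_{\mathbb A}$ be the reduced physical state of the main parties, and let

$$\Pi_\psi=|\psi\rangle\langle\psi|\otimes|0\rangle\langle0|^{\otimes N}+|\psi^*\rangle\langle\psi^*|\otimes|1\rangle\langle1|^{\otimes N}.$$

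The extractability is $\Xi=\sup\operatorname{Tr}[\Pi_\psi\,(\tau_1\otimes\dots\otimes\tau_N)(\rho_{\mathbb A})]$, where each $\tau_j$ is a channel acting on $A_j$ alone. The quantity $\Xi^{\rm full}$ is defined in the same way without flags, with $\Pi_\psi$ replaced by whichever of $|\psi\rangle\langle\psi|$ and $|\psi^*\rangle\langle\psi^*|$ gives the larger value.

The conditions $\Xi=1$ and $\Xi^{\rm full}=1$ correspond to network-assisted and fully network-assisted self-testing in [3]. As in [6, 9], no coherence is claimed between the two flagged branches, since the correlations do not determine it. The extraction uses neither communication nor the auxiliary systems.

*Network-assisted self-testing with a hub*— Encode the target in $n=\max\{5,\sum_j\lceil\log_2d_j\rceil\}$ qubits. In the *star network*, each main party shares one Bell pair per qubit with a hub $C$. This is the $(N+1)$-party network of [3]. In the *relay network*, these pairs end at a relay $B$, which shares $n$ more pairs with $C$.

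A verifier runs three tests, defined precisely in Appendix A. In each of them the hub measures in a random stabilizer basis.

1. In the *Pauli test*, the main parties measure the local factors of a random Pauli operator diagonal in that basis. Their product is compared with the hub's result. The failure probability is $\varepsilon_1$.
2. In the *agreement test*, used only with a relay, $B$ must predict the hub's result. The failure probability is $\varepsilon_2$.
3. In the *state test*, the target is teleported to the hub. The verifier corrects the result classically and gives it a score $g\in[0,1]$. The mean score is $G$.

The reference experiment has $\varepsilon_1=\varepsilon_2=0$, and we call its mean score $G_\psi$.

**Theorem 1.** *For every pure state $|\psi\rangle$ there is a score $g$ such that every quantum realisation of the tests in the star network satisfies*

$$\Xi\ge1-6(G_\psi-G)-2500\sqrt{\varepsilon_1}.$$

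*No assumption on the sources is needed. If they are independent, the same bound holds for $\Xi^{\rm full}$.*

The relay removes the square root, so that a single Bell expression suffices. This is our main result.

**Theorem 2.** *In the relay network, with the same score, let $\beta=G-3\cdot10^5(\varepsilon_1+\varepsilon_2)$. Every quantum realisation satisfies*

$$\Xi\ge1-12\,(G_\psi-\beta).$$

*In particular $G_\psi$ is the quantum maximum of $\beta$. If the sources are independent, the same bound holds for $\Xi^{\rm full}$. The linear order of the bound is optimal for every entangled target.*

**Corollary 1.** *In either network, $O(\eta^{-2}\log(1/\gamma))$ independent and identical rounds suffice to accept the reference experiment and to reject every realisation with $\Xi<1-\eta$, with error probability at most $\gamma$. The implied constant is universal.*

The proofs keep the teleportation architecture of [3] but never add up errors over the parties. The Pauli test certifies all the hub's measurements at once. Its analysis follows the Pauli braiding approach [7, 13], using a magic-square argument [14] and a Gowers–Hatami isometry [15]. Stabilizer measurements then replace tomography. Their dimension-free performance with trusted devices is known from [16, 17]. Finally, the main parties rebuild the hub's register in their own laboratories, following the idea in [9] of substituting locally prepared Bell pairs.

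Two new steps give the stated bounds. Local operator inequalities that tensorise without loss produce all $N$ conjugation flags at constant cost. A coupling through the relay makes the effect of an imperfect hub linear in the failure probabilities.

*Limits of standard self-testing*— Call a reference experiment *unlinked* if it uses one copy of the target per round and each auxiliary party is attached to a single main party. The auxiliary states of these $N$ groups are arbitrary but mutually independent. Any POVMs and any numbers of inputs and outputs are allowed. Standard Bell self-tests, including [5, 6], are unlinked, and so is the $2N$-party network of [3].

**Theorem 3.** *Let $N=3m\ge6$ and $|W\rangle=(|001\rangle+|010\rangle+|100\rangle)/\sqrt3$. The state*

$$|\chi_N\rangle=\big(|000\rangle^{\otimes m}+|W\rangle^{\otimes m}\big)/\sqrt2$$

*is genuinely multipartite entangled. For every unlinked reference experiment for $|\chi_N\rangle$, there is a realisation with $\Xi\le1/2$ whose output distribution, on every input, is within total variation distance $\frac12e^{-N/9600}$ of the reference one. Certifying $\Xi>1/2$ therefore takes $\Omega(e^{N/9600})$ rounds.*

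A product state already achieves $\Xi=1/2$. Theorem 3 is a self-testing counterpart of the lower bound of Gupta, He and O'Donnell [11], whose idea of comparing a superposition with a mixture we use.

We end with some remarks. The auxiliary parties need not be large: they can be split into $O(n^2)$ parties holding at most four qubits each, with no change in the bounds (Appendix H). Our numerical constants are not optimised and are far from experimental values. The failure probabilities refer to the whole network, so noise on individual qubits accumulates in them. The verifier samples correlated inputs, as in a nonlocal game, whereas [9] also covers locally sampled inputs. Lastly, our bounds concern noise and copies. We do not claim that the score can be computed efficiently for an arbitrary target.

# Appendices

Appendix A defines the experiments. Appendices B–E contain the four steps of the proof, and Appendix F combines them. Appendix G proves Theorem 3.

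## Appendix A: Notations, definitions and setup

**Pauli operators.** Embed $\mathbb C^{d_j}$ in $n_j\ge1$ qubits by a real isometry, with $\sum_jn_j=n\ge5$. A local channel undoes the embedding without reducing the overlap with the target or its conjugate. We may therefore work with the embedded state.

Put $D_j=2^{n_j}$, $D=2^n$, $V_j=\mathbb F_2^{2n_j}$ and $V=\bigoplus_jV_j$. Vectors $v\in V$ label the tensor products $\sigma_v$ of $1,\sigma_x,\sigma_y,\sigma_z$, with

$$\sigma_u\sigma_v=(-1)^{[u,v]}\sigma_v\sigma_u=c(u,v)\,\sigma_{u+v},\qquad\sigma_v^*=\pm\sigma_v.$$

Here $[\cdot,\cdot]$ is the symplectic form. Since $c(u,v)=\operatorname{Tr}(\sigma_u\sigma_v\sigma_{u+v})/D$,

$$c(u+v,u)=c(u,v),\qquad c(u+v,v)=c(u,v)^*=(-1)^{[u,v]}c(u,v).\tag{A1}$$

We write $X^{(0)}=X$ and $X^{(1)}=X^*$. The standard maximally entangled state of two registers is $\Phi$, and total variation distance is $d_{\rm TV}$.

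A subspace $L\subset V$ is *Lagrangian* if $L=L^\perp$. The joint eigenvectors of $\{\sigma_v\}_{v\in L}$, taken up to phase, form a basis $S_L$. These bases partition the set $S$ of stabilizer states. Each $\sigma_a$ permutes $S_L$, trivially if $a\in L$. The functions $v\mapsto\langle s|\sigma_v|s\rangle$, for $s\in S_L$, are orthonormal under the uniform distribution on $L$. Measuring $\rho$ in $S_L$, with $L$ uniform, gives $t\in S$ with probability

$$p_\rho(t)=D\langle t|\rho|t\rangle/|S|.$$

By Witt's theorem, the symplectic group acts transitively on linearly independent tuples with prescribed pairwise symplectic products. It is likewise transitive on pairs consisting of a Lagrangian and a nonzero vector in it. Any symplectically invariant distribution on one of these sets is therefore uniform.

**The reference experiment.** Bell measurements are labelled so that outcome $a$ teleports $\rho$ to $\sigma_a\rho\sigma_a$.

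- On a nonzero input $v_j\in V_j$, party $A_j$ measures $\sigma_{v_j}^*$ on her halves of the Bell pairs and returns $o_j=\pm1$. For $v_j=0$ the verifier sets $o_j=1$. On input $\diamond$, she Bell-measures these halves with her share of $\psi$ and returns $a_j\in V_j$.
- On input $\diamond$, the relay Bell-measures its two $n$-qubit registers and returns $b\in V$. On input $L$, it measures the register shared with $C$ in the basis $\{s^*:s\in S_L\}$ and returns $s$. In the star network we set $b=0$.
- On input $L$, the hub measures in $S_L$ and returns $s$.

**The tests.** In each test $L$ is a uniformly random Lagrangian.

1. *Pauli test.* Choose $v$ uniformly in $L\setminus\{0\}$. Send $v_j$ to $A_j$, $\diamond$ to $B$ and $L$ to $C$. Accept if $(-1)^{[b,v]}\prod_jo_j=\langle s|\sigma_v|s\rangle$.
2. *Agreement test.* Send $L$ to $B$ and $C$. Accept if their outputs coincide.
3. *State test.* Send $L$ to $C$ and $\diamond$ to all others. The score is $g(t)$, where $t=\sigma_{a+b}s$ and $a=(a_1,\dots,a_N)$.

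The reference experiment passes the first two tests with certainty, because $(\sigma_v^*\otimes\sigma_v)\Phi=\Phi$. In the third test, $t$ has distribution $p_\psi$.

**The physical experiment.** Each party has its own Hilbert space, of any dimension. Appending local ancillas makes all measurements projective. This affects neither extractability nor source independence. Let $\Psi$ purify the joint state, with no party acting on the purifying system.

The main parties have $\pm1$-valued observables $A_j(v_j)$, with $A_j(0)=1$. On input $\diamond$ they have projectors $M_a=\bigotimes_jM^{(j)}_{a_j}$. The relay has projectors $R_b$ and $B_{s|L}$, with $R_0=1$ in the star network. The hub has projectors $C_{s|L}$. Define

$$A(v)=\bigotimes_jA_j(v_j),\qquad R(v)=\sum_b(-1)^{[b,v]}R_b,\qquad\hat A(v)=A(v)R(v),$$

$$C_L(v)=\sum_{s\in S_L}\langle s|\sigma_v|s\rangle\,C_{s|L}\qquad(v\in L).$$

These are Hermitian unitaries, and $C_L(u)C_L(v)=c(u,v)C_L(u+v)$ holds exactly.

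For a random operator $X$, put $\|X\|_\Psi=(\mathbb E\|X\Psi\|^2)^{1/2}$. With $(L,v)$ drawn as in the Pauli test,

$$\|\hat A(v)-C_L(v)\|_\Psi=\delta:=2\sqrt{\varepsilon_1}.\tag{A2}$$

We also write $\varepsilon=\varepsilon_1+\varepsilon_2$.

## Appendix B: Step 1. Self-testing the stabilizer measurements

On a flag qubit and a register $Q=\mathbb C^D$, define the ideal operators

$$\hat\sigma_v=\sum_{f=0,1}|f\rangle\langle f|\otimes\sigma_v^{(f)},\qquad\hat C_s=\sum_{f=0,1}|f\rangle\langle f|\otimes(|s\rangle\langle s|)^{(f)}.$$

**Lemma 1.** *There is an isometry $\mathcal W:\mathcal H_C\to\mathbb C^2\otimes Q\otimes\mathcal H'$ such that, for $u$ uniform in $V\setminus\{0\}$,*

$$\|(\hat A(u)-\hat\sigma_u)\mathcal W\|_\Psi\le96\delta,\tag{B1}$$

$$\mathbb E_L\sum_{s\in S_L}\|(\mathcal WC_{s|L}-\hat C_s\mathcal W)\Psi\|^2\le(97\delta)^2.\tag{B2}$$

*Proof.* For $v\ne0$, let $C(v)$ be an operator $C_L(v)$, with $L\ni v$, that minimises $\|(\hat A(v)-C_L(v))\Psi\|$. Put $C(0)=1$. Then $\|\hat A(v)-C(v)\|_\Psi\le\delta$ for uniform nonzero $v$.

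Let $X$ be a difference of two random unitaries on $\mathcal H_C$, and let $U$ be a random unitary. Suppose each of $w_1,\dots,w_k$ is uniform in $V\setminus\{0\}$. Whatever the correlations between these objects,

$$\|UXC(w_1)\cdots C(w_k)\|_\Psi\le\|X\|_\Psi+2k\delta.\tag{B3}$$

Indeed, replacing the rightmost factor by $\hat A(w_k)$ costs at most $2\delta$. This unitary commutes with the hub's operators, so it can be moved to the left and dropped. Repeat $k$ times.

*Commuting pairs.* Let $(u,v)$ be a uniform linearly independent pair with $[u,v]=0$, and let $L$ be a uniform Lagrangian containing it. Both $C(u)C(v)$ and $C_L(u)C_L(v)$ are within $2\delta$ of $\hat A(v)\hat A(u)$. Also, $C_L(u+v)$ is within $2\delta$ of $C(u+v)$. Hence

$$\|C(u)C(v)-c(u,v)C(u+v)\|_\Psi\le6\delta,\qquad\|C(u)C(v)-C(v)C(u)\|_\Psi\le8\delta.\tag{B4}$$

*Anticommuting pairs.* For $p=(u,v)$ with $[u,v]=1$, define the unitary

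$$F(p)=c(u,v)^*\,C(u)C(v)C(u+v).$$

It equals $1$ for the Pauli matrices and $-1$ for their conjugates. We show that it is almost independent of $p$.

Let $p=(u,v)$ and $p'=(u',v')$ be uniform anticommuting pairs, subject to their spans being symplectically orthogonal. Put $w=u+v$ and $w'=u'+v'$, and consider

$$C(u)C(v)C(w)C(u')C(v')C(w').$$

Exchange the factors labelled $(w,u')$, then $(v,u')$, then $(w,v')$. These exchanges have 2, 3 and 1 factors to their right, and they produce the order $u,u',v,v',w,w'$. Next use the first relation of (B4) to merge $(w,w')$, $(v,v')$ and $(u,u')$. These merges have 0, 1 and 2 factors to their right. Finally merge the commuting pair $(v+v',w+w')$, which stands at the right end. Its sum is $u+u'$, so a scalar remains.

Every pair used is a uniform linearly independent commuting pair. By (B3) and (B4), the total error is at most $(3\cdot8+4\cdot6+2\cdot9)\delta=66\delta$. The same steps are exact for the Pauli matrices, so the scalar is $c(u,v)c(u',v')$. Thus

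$$\|F(p)F(p')-1\|_\Psi\le66\delta.\tag{B5}$$

Now let $p,p''$ be independent uniform anticommuting pairs. The orthogonal complement of their joint span has dimension at least $2n-4>n$, so it contains anticommuting pairs. Choose $p'$ uniformly among them. By symplectic invariance, (B5) applies to $(p',p)$ and to $(p',p'')$. Since $F(p')$ is unitary,

$$\|F(p)-F(p'')\|_\Psi\le132\delta.\tag{B6}$$

*The isometry.* By (A1), $F(u,v)^\dagger=F(u+v,v)$. So $\bar F=\mathbb E_pF(p)$ is a Hermitian contraction. Set

$$\mathcal W\varphi=\frac1D\sum_{f=0,1}\sum_{v\in V}|f\rangle\otimes(\sigma_v^{(f)}\otimes1)\Phi_{QQ'}\otimes\sqrt{\tfrac{1+(-1)^f\bar F}2}\;C(v)\varphi.$$

For fixed $f$, the $D^2$ vectors $(\sigma_v^{(f)}\otimes1)\Phi$ are orthonormal. It follows that $\mathcal W$ is an isometry and, by (A1), that

$$\mathcal W^\dagger\hat\sigma_u\mathcal W=\mathbb E_{v\in V}\mathbb E_p\,X_{u,v,p},\qquad X_{u,v,p}=c(u,v)\,C(u+v)F(p)^{[u,v]}C(v).$$

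Each $X_{u,v,p}$ is unitary. Expanding the squares gives

$$\|(\hat A(u)-\hat\sigma_u)\mathcal W\|_\Psi^2=\|\hat A(u)-X_{u,v,p}\|_\Psi^2.$$

We bound the last norm conditionally on three cases.

- The case $[u,v]=1$ has probability $1/2$. Replacing $F(p)$ by $F(u+v,u)$ turns $X_{u,v,p}$ into $C(u)$. This costs $134\delta$ by (B6) and (B3), so the norm is at most $135\delta$.
- If $[u,v]=0$ and $v\notin\{0,u\}$, the norm is at most $7\delta$ by (B4) and (A1).
- If $v\in\{0,u\}$, then $X_{u,v,p}=C(u)$ and the norm is at most $\delta$.

Since $(135^2+7^2)/2<96^2$, this proves (B1).

By Parseval's identity, the left side of (B2) equals $\mathbb E_L\mathbb E_{v\in L}\|(\mathcal WC_L(v)-\hat\sigma_v\mathcal W)\Psi\|^2$. The term $v=0$ vanishes, so (A2) and (B1) give (B2). ∎

## Appendix C: Step 2. Replacing the hub by an ideal device

Let $P$ be the distribution of $t$ in the physical state test. Let $\hat P$ be its distribution when the hub instead applies $\mathcal W$ and measures $\{\hat C_s\}_{s\in S_L}$.

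**Lemma 2.** *In both networks, $d_{\rm TV}(P,\hat P)\le97\delta$. In the relay network, also $d_{\rm TV}(P,\hat P)\le1.5\cdot10^5\,\varepsilon$.*

*Proof.* Consider the unit vectors $\sum_s|s\rangle\otimes\mathcal WC_{s|L}\Psi$ and $\sum_s|s\rangle\otimes\hat C_s\mathcal W\Psi$. By (B2), their distance averaged over $L$ is at most $97\delta$. Measuring $a,b,s$ on them gives $P$ and $\hat P$. The trace distance of two pure states is at most the distance of their vectors, which proves the first bound.

For the second bound, fix $L$. The result $t$ depends on $b$ only through its coset $z\in V/L$. Put $R_z=\sum_{b\in z}R_b$. Consider a thought experiment in which the relay first measures $\{R_z\}$ and then measures $\{B_{s'|L}\}$.

The distribution $P'$ of $t'=\sigma_{a+z}s'$ does not depend on what the hub does. The distribution of $t=\sigma_{a+z}s$ is $P$ for the physical hub and $\hat P$ for the ideal one. Comparing both with $P'$, we see that $d_{\rm TV}(P,\hat P)$ is at most the sum of $\Pr[s\ne s']$ over the two hubs.

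For the physical hub, let $\Omega_L=1-\sum_sB_{s|L}\otimes C_{s|L}$. For $v\in L$ we have $R(v)=\sum_z(-1)^{[z,v]}R_z$, and distinct cosets give distinct characters of $L$. Parseval's identity yields

$$\Pr[s\ne s']=\mathbb E_L\sum_z\|\Omega_LR_z\Psi\|^2=\mathbb E_L\mathbb E_{v\in L}\|\Omega_LR(v)\Psi\|^2.$$

By (A2), $R(v)$ is within $\delta$ of $A(v)C_L(v)$ in $\|\cdot\|_\Psi$. The latter is a unitary commuting with $\Omega_L$, and $\|\Omega_L\|_\Psi=\sqrt{\varepsilon_2}$. Hence $\Pr[s\ne s']\le(\sqrt{\varepsilon_2}+\delta)^2$.

For the ideal hub, let $\hat\Omega_L=1-\sum_sB_{s|L}\otimes\hat C_s$. The $B_{s|L}$ are orthogonal projectors, so (B2) gives $\|\hat\Omega_L\mathcal W-\mathcal W\Omega_L\|_\Psi\le97\delta$. By (B1), $R(v)\mathcal W$ is within $96\delta$ of $A(v)\hat\sigma_v\mathcal W$. The unitary $A(v)\hat\sigma_v$ commutes with $\hat\Omega_L$. The same argument therefore gives $\Pr[s\ne s']\le(\sqrt{\varepsilon_2}+193\delta)^2$.

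By Cauchy–Schwarz and $\delta=2\sqrt{\varepsilon_1}$, the two probabilities add up to at most $(1+2^2+1+386^2)\varepsilon\le1.5\cdot10^5\varepsilon$. ∎

## Appendix D: Step 3. A bounded score for every pure state

The next lemma rests on a distinguishability bound of the type proved in [16]. We derive the form we need.

**Lemma 3.** *For every unit vector $\psi\in\mathbb C^D$ there is a function $g:S\to[0,1]$ such that, for all states $\rho$,*

$$1-\langle\psi|\rho|\psi\rangle\le6\sum_tg(t)\,[p_\psi(t)-p_\rho(t)].$$

*Proof.* Let $X=|\psi\rangle\langle\psi|-\rho$ be nonzero. It is traceless and has exactly one positive eigenvalue $\lambda\ge1-\langle\psi|\rho|\psi\rangle$. Let $\phi$ be the corresponding eigenvector. Put $x=\langle t|X|t\rangle$ and $y=|\langle t|\phi\rangle|^2$, so that $x_+:=\max\{x,0\}\le\lambda y$.

Stabilizer states form a projective 3-design [18]: for uniform $t\in S$ and $k\le3$, the mean of $|t\rangle\langle t|^{\otimes k}$ is the normalised projector onto the symmetric subspace. Therefore

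$$\mathbb E[xy]=\frac\lambda{D(D+1)},\qquad\mathbb E[y^3]=\frac6{D(D+1)(D+2)}.$$

Cauchy–Schwarz gives

$$\mathbb E[xy]^2\le\mathbb E[x_+y]^2\le\mathbb E[x_+]\,\mathbb E[x_+y^2]\le\lambda\,\mathbb E[x_+]\,\mathbb E[y^3].$$

Thus $d_{\rm TV}(p_\psi,p_\rho)=D\,\mathbb E[x_+]\ge\lambda/6$.

This shows that for each $\rho$, some $g\in[0,1]^S$ satisfies the claimed inequality. The difference of its two sides is affine in $g$ and in $\rho$, and both range over compact convex sets. By the minimax theorem, one $g$ works for all $\rho$. ∎

We use this $g$ as the score. It can be found by a finite semidefinite program.

## Appendix E: Step 4. Local extraction

Write $Q=Q_1\cdots Q_N$, where $Q_j$ has $n_j$ qubits. Let $O_j$ and $O_j'$ be registers of the same size, prepared by $A_j$.

**Lemma 4.** *Let $\tilde\Psi=\sum_f|f\rangle\otimes\Psi_f$ be a unit vector, where each $\Psi_f$ lives on the main parties, $Q$ and further systems. Suppose that*

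$$\mathbb E_{v\in V}\|(A(v)-\hat\sigma_v)\tilde\Psi\|^2\le\omega^2.$$

*Then there are isometries $J_j:\mathcal H_{A_j}\to\mathbb C^2\otimes\mathcal H_{A_j}\otimes O_j\otimes O'_j$ such that $J=\bigotimes_jJ_j$ satisfies*

$$\|J\tilde\Psi-\Theta\|\le4.27\,\omega,\qquad\Theta=\sum_f|f\rangle\otimes|f\rangle^{\otimes N}\otimes\Psi_f^{Q\to O}\otimes\Phi_{QO'}.\tag{E1}$$

*Here $\Psi_f^{Q\to O}$ is $\Psi_f$ with $Q$ renamed $O$. The POVMs $\{E_j^0,E_j^1\}$ obtained by applying $J_j$ and reading its flag satisfy*

$$\mu:=1-\sum_f\langle\Psi_f|{\textstyle\bigotimes_j}E_j^f|\Psi_f\rangle\le\tfrac{16}3\omega^2.\tag{E2}$$

*Proof.* Define the Hermitian contractions

$$K_j^f=\mathbb E_{v\in V_j}A_j(v)\otimes\sigma_v^{(f)},\qquad K^f=\bigotimes_jK_j^f.$$

The hypothesis, together with $1-K^2\le2(1-K)$, gives

$$\sum_f\langle\Psi_f|K^f|\Psi_f\rangle\ge1-\frac{\omega^2}2,\qquad\sum_f\langle\Psi_f|1-(K^f)^2|\Psi_f\rangle\le\omega^2.\tag{E3}$$

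*A flag for one party.* Choose $u_1,\dots,u_4\in V_j$ uniformly with sum zero. Then $\sigma_{u_1}\sigma_{u_2}\sigma_{u_3}\sigma_{u_4}$ is a scalar $\zeta\in\{\pm1,\pm i\}$. Reversing the product shows that $\zeta$ is imaginary exactly when $[u_1+u_3,u_2+u_3]=1$. This has probability $(1-D_j^{-2})/2\ge3/8$. With $\operatorname{Re}$ denoting the Hermitian part, define

$$H_j=\operatorname{Re}\mathbb E\big[\zeta\,A_j(u_1)A_j(u_2)A_j(u_3)A_j(u_4)\,\big|\,\zeta=\pm i\big],\qquad E_j^f=\frac{1+(-1)^fH_j}2.$$

Since $H_j$ is a Hermitian contraction, $\{E_j^0,E_j^1\}$ is a POVM.

Fix $f$, and let $Z_k=A_j(u_k)\otimes\sigma_{u_k}^{(f)}$, $X=Z_1Z_2$ and $Y=Z_3Z_4$. Both $X$ and $Y$ are unitaries with mean $(K_j^f)^2$. The identity $XY-1=X(Y-1)+(X-1)$ implies the operator inequality

$$0\le1-\operatorname{Re}XY\le2(1-\operatorname{Re}X)+2(1-\operatorname{Re}Y).$$

Conditioned on $\zeta=\pm i$, the mean of $1-\operatorname{Re}XY$ is $2(1-E_j^f)$. Averaging the inequality therefore gives

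$$\theta\,(1-E_j^f)\le1-(K_j^f)^2,\qquad\theta=\tfrac3{16}.\tag{E4}$$

*All flags at once.* Tensor products preserve the order of positive operators. So (E4) gives $(K^f)^2\le\bigotimes_j[1-\theta(1-E_j^f)]$.

For numbers $x_j\in[0,1]$, the function $\theta\mapsto\prod_j(1-\theta x_j)$ is convex on $[0,1]$. It is therefore at most $1-\theta+\theta\prod_j(1-x_j)$. Applying this to the commuting operators $1-E_j^f$ yields

$$\theta\,\big(1-{\textstyle\bigotimes_j}E_j^f\big)\le1-(K^f)^2.$$

The constant is the same as for one party. With (E3), this proves (E2).

*Rebuilding the register.* Let $T_j^f\varphi=D_j\,(K_j^f)_{A_jO_j}(\varphi\otimes\Phi_{O_jO'_j})$. Orthogonality of the Pauli matrices gives $\operatorname{Tr}_{O_j}[(K_j^f)^2]=1/D_j$, so $T_j^f$ is an isometry. Define

$$J_j=\sum_f|f\rangle\otimes T_j^f\sqrt{E_j^f},\qquad\Theta'=\sum_f|f\rangle\otimes|f\rangle^{\otimes N}\otimes\big({\textstyle\bigotimes_j}T_j^f\big)\Psi_f.$$

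Since $\sqrt E\ge E$ for $0\le E\le1$,

$$\langle\Theta'|J\tilde\Psi\rangle=\sum_f\langle\Psi_f|{\textstyle\bigotimes_j}\sqrt{E_j^f}\,|\Psi_f\rangle\ge1-\mu.$$

The teleportation identity $\langle\Phi|_{QO'}(|\xi\rangle_Q\otimes|\Phi\rangle_{OO'})=|\xi\rangle_O/D$ gives

$$\langle\Theta|\Theta'\rangle=\sum_f\langle\Psi_f|K^f|\Psi_f\rangle\ge1-\omega^2/2.$$

All three vectors have unit norm. Hence $\|J\tilde\Psi-\Theta\|\le\sqrt{2\mu}+\omega\le(\sqrt{32/3}+1)\,\omega\le4.27\,\omega$. ∎

## Appendix F: Self-testing the target

### 1. Network-assisted scenario

Let $U=\sum_bR_b\otimes\sigma_b$, with $\sigma_b$ acting on $Q$, and put $\tilde\Psi=U\mathcal W\Psi=\sum_f|f\rangle\otimes\Psi_f$. Neither $U$ nor $\mathcal W$ changes $\rho_{\mathbb A}$. Since $U^\dagger\hat\sigma_vU=R(v)\hat\sigma_v$, Eq. (B1) shows that Lemma 4 applies with $\omega=96\delta$.

Define positive operators on $Q$ by

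$$\rho_f=\sum_a\sigma_a\operatorname{Tr}_{\neg Q}\big[M_a|\Psi_f\rangle\langle\Psi_f|\big]\sigma_a,\qquad\rho=\rho_0+\rho_1^*.$$

Then $\rho$ is a state. We have $UR_b\hat C_s=R_b\hat C_{\sigma_bs}U$, so for $t\in S_L$,

$$\hat P(t|L)=\sum_a\|M_a\hat C_{\sigma_at}\tilde\Psi\|^2=\langle t|\rho_0|t\rangle+\langle t^*|\rho_1|t^*\rangle=\langle t|\rho|t\rangle.$$

Thus $\hat P=p_\rho$. With $\Delta=G_\psi-G$, Lemma 3 gives

$$e:=1-\langle\psi|\rho|\psi\rangle\le6\,[\Delta+d_{\rm TV}(P,\hat P)].\tag{F1}$$

We now define the extraction channel $\tau_j$. It applies $J_j$, measures $\{M^{(j)}_{a_j}\}$, applies $\sigma_{a_j}$ to $O_j$, and keeps $O_j$ and the local flag. Let $\iota=1-\operatorname{Tr}[\Pi_\psi(\bigotimes_j\tau_j)(\rho_{\mathbb A})]$, so that $\Xi\ge1-\iota$.

If the steps after $J$ were applied to $\Theta$, the output would be $\sum_f\rho_f\otimes|f\rangle\langle f|^{\otimes N}$. Its weight outside $\Pi_\psi$ is exactly $e$. So $\iota$ and $e$ are probabilities of the same effect in the vectors $J\tilde\Psi$ and $\Theta$. By (E1) these are at distance at most $410\delta$. Therefore

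$$\iota\le e+410\delta,\qquad\sqrt\iota\le\sqrt e+410\delta.$$

In the star network, the first inequality, (F1) and Lemma 2 give

$$\iota\le6\Delta+992\delta.\tag{F2}$$

In the relay network, the second inequality gives

$$\iota\le2e+2(410\delta)^2\le12\Delta+3.15\cdot10^6\,\varepsilon.\tag{F3}$$

Recall that $\delta=2\sqrt{\varepsilon_1}$ and $12(G_\psi-\beta)=12\Delta+3.6\cdot10^6\varepsilon$. This proves the bounds on $\Xi$ in Theorems 1 and 2. Since $\Xi\le1$, it also proves $\beta\le G_\psi$, with equality in the reference experiment.

### 2. Fully network-assisted scenario

Assume now that the physical state is a product of one central state, shared by the main parties, and one state for each link. Let $f_j$ be the flag of $A_j$, and let $f$ be the flag that the hub obtains from $\mathcal W$. The unitary $U$ acts neither on this flag nor on the main parties. So (E2) gives $\Pr[f_j\ne f]\le\mu$.

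We use a cut inflation [19]. Take two independent copies of the central source and one copy of every other source. Party $A_1$ obtains $f_1$ using the first central copy, and $A_2$ obtains a flag $f_2'$ using the second.

The pairs $(f_1,f)$ and $(f_2',f)$ have the distributions of $(f_1,f)$ and $(f_2,f)$ in the original experiment. Hence $\Pr[f_1\ne f_2']\le2\mu$. But $f_1$ and $f_2'$ have no common source, so they are independent. It follows that

$$q:=\min\{\Pr[f_1=0],\Pr[f_1=1]\}\le\min\{2\mu,\tfrac12\}\le\sqrt\mu.$$

Let $k$ be the likelier value of $f_1$. Once the flags are discarded, the extracted state has fidelity at least $1-\iota-q$ with $\psi^{(k)}$. From $\mu\le\frac{16}3(96\delta)^2$ we get $q\le222\delta$ and $q\le4\cdot10^5\varepsilon_1$. Adding these to (F2) and (F3) respectively gives

$$1-\Xi^{\rm full}\le6\Delta+2428\sqrt{\varepsilon_1},\qquad1-\Xi^{\rm full}\le12\Delta+3.55\cdot10^6\varepsilon.$$

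Both are within the stated bounds.

### 3. Optimality of the linear order

Let $\Lambda<1$ be the largest fidelity of an entangled target with a product state. Run the reference experiment with probability $1-r$. With probability $r$, distribute a locally recognisable product state and return fixed outputs. Then $G_\psi-\beta=O(r)$. Local channels keep product states product, so $1-\Xi\ge r(1-\Lambda)$. No bound of the form $1-\Xi=o(G_\psi-\beta)$ can hold. This completes the proofs of Theorems 1 and 2. ∎

### 4. Proof of Corollary 1

Run each test $k$ times. Accept if no Pauli or agreement test fails and the empirical mean score is at least $G_\psi-\eta/48$. By Hoeffding's inequality, the reference experiment is rejected with probability at most $e^{-2k(\eta/48)^2}$.

Suppose $\Xi<1-\eta$. If $\Delta>\eta/24$, the same expression bounds the probability of acceptance. Otherwise, the theorems give $\varepsilon_1>(\eta/5000)^2$ in the star network and $\varepsilon>\eta/(7.2\cdot10^6)$ in the relay network. The probability of seeing no failure is then $e^{-\Omega(k\eta^2)}$. So $k=O(\eta^{-2}\log(1/\gamma))$ suffices. ∎

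## Appendix G: Proof of Theorem 3

**Lemma 5.** *Every product $\{E_x\}$ of three single-qubit POVMs satisfies $\sum_x|\langle000|E_x|W\rangle|\le e^{-1/3200}$.*

*Proof.* Refining the POVMs cannot decrease the sum, so we assume rank-one effects. The sum is then $\sum_x\sqrt{p(x)p'(x)}$, where $p$ and $p'$ are the outcome distributions of $|000\rangle$ and $|W\rangle$. It is at most $\sqrt{1-T^2}$, with $T=d_{\rm TV}(p,p')$. It suffices to prove $T\ge1/40$.

Write the effects on qubit $i$ as $\nu_i(\mathbf r)(1+\mathbf r\cdot\boldsymbol\sigma)$. Here $\nu_i$ is a probability distribution on unit vectors, with mean zero. Draw $\mathbf r_i$ from $\nu_i$ independently, and let $z_i$ be its third component.

Each two-qubit marginal of $|W\rangle$ has $\langle\sigma_z\rangle=1/3$ on both qubits, $\langle\sigma_z\sigma_z\rangle=-1/3$ and $\langle\sigma_x\sigma_x\rangle=\langle\sigma_y\sigma_y\rangle=2/3$. Its other nontrivial Pauli expectations vanish. So the marginal of $p-p'$ on qubits $i,k$ has density $\frac23h_{ik}$ with respect to $\nu_i\otimes\nu_k$, where

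$$h_{ik}=z_i+z_k+3z_iz_k-\mathbf r_i\cdot\mathbf r_k.$$

Consequently $\mathbb E|h_{ik}|\le3T$. Averaging $h_{ik}$ over $\mathbf r_k$ leaves $z_i$, so $\mathbb E|z_i|\le3T$. The triangle inequality then gives $\mathbb E|\mathbf r_i\cdot\mathbf r_k|\le9T+27T^2$.

The Gram matrix of $\mathbf r_1,\mathbf r_2,\mathbf r_3,(0,0,1)$ is singular, so it is not strictly diagonally dominant. Hence $\sum_i|z_i|+\sum_{i<k}|\mathbf r_i\cdot\mathbf r_k|\ge1$. Taking means gives $36T+81T^2\ge1$, which forces $T>1/40$. ∎

*Genuine entanglement.* Suppose $|\chi_N\rangle$ factorises across a cut. Its support in the computational basis is then a product set containing the zero string. Since $m\ge2$, there are two qubits on opposite sides of the cut and in different triples. Some string in the support has ones at both. Setting its entries on one side to zero gives a string in the support whose weight lies strictly between $0$ and $m$. This is impossible, since only the weights $0$ and $m$ occur.

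*The simulating realisation.* Keep all auxiliary states and measurements, and replace the target by

$$\varrho=\tfrac12\big(|000\rangle\langle000|^{\otimes m}+|W\rangle\langle W|^{\otimes m}\big).$$

Fix the inputs. The joint outputs of a main party and her auxiliary parties define a POVM on her target qubit. The experiment is unlinked, so the overall measurement on the target is the product of these POVMs. Now

$$|\chi_N\rangle\langle\chi_N|-\varrho=\tfrac12\big(|W\rangle\langle000|^{\otimes m}+|000\rangle\langle W|^{\otimes m}\big).$$

Lemma 5, applied to each triple, bounds the total variation distance of the outputs by $\frac12e^{-m/3200}=\frac12e^{-N/9600}$. Over $k$ rounds the distance is at most $k$ times this value, even if inputs depend on earlier rounds.

In the simulating realisation, $\rho_{\mathbb A}$ is separable between the first triple and the others. It stays so under local channels. The target is real and has two equal Schmidt coefficients across this cut, so $\Xi\le1/2$. A test that accepts the reference experiment and rejects this realisation, each with probability at least $2/3$, needs $k=\Omega(e^{N/9600})$. ∎

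## Appendix H: Extension to small auxiliary devices

Each reference measurement of $B$ or $C$ consists of a Clifford unitary on at most $2n$ qubits, a computational-basis measurement and classical processing. Every such unitary has a circuit of depth $O(n)$ made of nearest-neighbour Clifford gates on a line [20]. All of them therefore fit into one fixed brickwork of $O(n^2)$ two-qubit Clifford gates.

Assign one party to each gate, and replace each internal wire by a Bell pair, as in gate teleportation [21]. The party's input names its gate. It applies the gate to its two incoming qubits. It then Bell-measures each of them with its half of the outgoing pair, or measures it in the computational basis if the wire ends there. It holds at most four qubits and sends no message to the other parties.

The Pauli byproducts propagate through the later Clifford gates to known bit flips, which the verifier removes. The reference correlations are therefore unchanged. Conversely, any strategy of the small parties, together with this classical processing, defines a device $B$ or $C$. Theorems 1 and 2 and Corollary 1 apply with the same constants.
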